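\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}

\numberwithin{equation}{section}

\title{On a characterization of Hamming schemes\\ arising from relative $t$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative $t$-designs have a $P$-polynomial and a $Q$-polynomial version, each with its own spaces of test functions.
Bannai, Bannai, Suda, and Tanaka showed that a formally self-dual $P$-polynomial association scheme with at least six classes is a Hamming scheme if the two spaces agree for $t=1$.
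Their proof rests on three classification theorems and on the Terwilliger algebra.
We give a short proof from the definitions, which writes down the isomorphism with the Hamming scheme.
It needs neither self-duality, nor the $Q$-polynomial property, nor a bound on the number of classes.

\bigskip\noindent \textbf{Keywords:} Relative $t$-design; Hamming scheme; Distance-regular graph
\end{abstract}

\section{Introduction}

A design is a finite set over which certain test functions have the same averages as over the whole space.
For the Euclidean $t$-designs of Neumaier and Seidel \cite{NS}, the space is a union of concentric spheres and the test functions are the polynomials of degree at most $t$.
In an association scheme, the spheres are replaced by the shells around a vertex, and there are two candidates for the polynomials.
One comes from eigenspaces and goes back to Delsarte \cite{Delsarte} (cf.~\cite{BB}).
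The other comes from geodesics, and was used by Delsarte and Seidel \cite{DS} in the binary Hamming scheme.
Bannai, Bannai, Suda, and Tanaka \cite{BBST} compared the two resulting notions of \emph{relative $t$-design}, and this led them to the theorem that we reprove here.

For the basic theory of association schemes, see \cite{BI,BCN}.
In what follows, $\mathfrak{X}=(X,\{R_r\}_{r=0}^d)$ is a symmetric association scheme with $d\geq 1$ classes, adjacency matrices $A_0,\dots,A_d$, and primitive idempotents $E_0,\dots,E_d$, where $E_0$ projects onto the constant functions.
We regard functions on $X$ as column vectors, and write $\hat{x}$ for the characteristic vector of $x\in X$.
A base vertex $u_0$ is fixed, with \emph{shells} $X_r=\{x\,|\,(u_0,x)\in R_r\}$ of sizes $k_r$.
The test functions of the first kind come from the column spaces $L_j(X)$ of the $E_j$, whose dimensions we denote by $m_j$.

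For the second kind, let $\mathfrak{X}$ be $P$-polynomial, so that $R_r$ is the distance-$r$ relation of the distance-regular graph $\Gamma=(X,R_1)$.
Let $\partial$ be the distance in $\Gamma$.
For $z\in X$, put
\begin{equation*}
	f_z(x)=\begin{cases} 1, & \text{if } \partial(u_0,z)+\partial(z,x)=\partial(u_0,x),\\ 0, & \text{otherwise},\end{cases} \qquad (x\in X),
\end{equation*}
and let $\Hom_j(X)$ be the span of the $f_z$ with $z\in X_j$.
The two versions of relative $t$-designs are tested on $\sum_{j\leq t}L_j(X)$ and on $\sum_{j\leq t}\Hom_j(X)$, respectively.
For the Hamming scheme $H(d,q)$ with its usual orderings, these spaces are equal for every $t$ \cite[Proposition 1.5]{BBST}.
The converse concerns the case $t=1$:
\begin{equation}\label{hyp}
	\Hom_0(X)+\Hom_1(X)=L_0(X)+L_1(X).
\end{equation}

\begin{thm}[{\cite[Theorem 3.2]{BBST}}]\label{old}
A formally self-dual $P$- and $Q$-polynomial scheme with $d\geq 6$ which satisfies \eqref{hyp} is a Hamming scheme $H(d,q)$.
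\end{thm}

\noindent
The proof in \cite{BBST}, the only one we know of, runs through five families of parameters supplied by Leonard's theorem \cite{Leonard,BI}.
Three are excluded by computation, and a fourth by a classification due to Terwilliger \cite{T87}.
In the last family, Egawa's theorem \cite{Egawa} leaves the Hamming and Doob schemes, and the latter are excluded by means of an irreducible module of the Terwilliger algebra \cite{Tanabe,GT}.

In this paper, we avoid all of these results.
A function in $\Hom_0(X)+\Hom_1(X)$ is recovered from its values on $X_0\cup X_1$ by an interpolation formula.
We apply this formula to the matrix $\sum_i c_iA_i$ in each of its two variables, and what comes out is the formula for the Hamming distance.
The observation that \eqref{hyp} constrains the intersection numbers $c_i$ is from \cite[Proposition 3.1]{BBST}, and we prove afresh the form of it that we need.
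Labelling a vertex by the first steps of the geodesics leading to it is a familiar way to recognize hypercubes; cf.~\cite{Mulder}.
The closest relative of our argument is the root lattice method of Neumaier \cite{Neumaier} and Terwilliger \cite{T86}, which underlies the classification in \cite[Theorem 4.4.11]{BCN}; see Remark \ref{roots}.
Kivva \cite{Kivva} has also characterized Hamming graphs through local graphs that are unions of cliques, under different hypotheses and using Egawa's theorem.

Section \ref{sec: Hamming} contains the whole proof, and shows that Theorem \ref{old} holds for all $P$-polynomial schemes (Theorem \ref{main}).
Appendix \ref{sec: Fisher}, which is independent of it, gives short proofs of the two other principal results of \cite{BBST}, the formulas for the Fisher type lower bounds.

\section{Recognition of Hamming schemes}\label{sec: Hamming}

Throughout this section, $\mathfrak{X}$ is $P$-polynomial and satisfies \eqref{hyp}, where $E_1$ may be any primitive idempotent other than $E_0$.
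As usual, adjacent vertices of $\Gamma$ have $a_1$ common neighbors, and if $\partial(x,y)=i$ then $c_i$ neighbors of $x$ are at distance $i-1$ from $y$.
Thus, $c_0=0$, $c_1=1$, and $c_i>0$ for $i\geq 1$.
Define
\begin{equation*}
	C(x,y)=c_{\partial(x,y)}, \qquad N(x)=\{z\in X_1\,|\,f_z(x)=1\} \qquad (x,y\in X).
\end{equation*}
Then, $C=\sum_ic_iA_i$ is a symmetric matrix, and $|N(x)|=C(x,u_0)$.
We start with the interpolation formula.

\begin{lem}\label{interpolation}
For all $x,y\in X$,
\begin{equation}\label{expand}
	C(x,y)=|N(y)|+\sum_{z\in N(x)}\big(C(z,y)-|N(y)|\big).
\end{equation}
\end{lem}

\begin{proof}
Write $C=\sum_j\lambda_jE_j$.
The column $C\hat{u}_0=\sum_{z\in X_1}f_z$ lies in $L_0(X)+L_1(X)$ by \eqref{hyp}, so that $\lambda_jE_j\hat{u}_0=0$ for $j\geq 2$.
Since $(E_j)_{u_0u_0}=m_j/|X|\neq 0$, we get $\lambda_j=0$ for $j\geq 2$.
Hence \emph{every} column of $C$ lies in $L_0(X)+L_1(X)$.
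By \eqref{hyp} again, and since $f_{u_0}\equiv 1$, the column indexed by $y$ has the form
\begin{equation*}
	C(x,y)=\alpha+\sum_{z\in N(x)}\beta_z \quad (x\in X).
\end{equation*}
Now, $N(u_0)=\emptyset$ gives $\alpha=C(u_0,y)=|N(y)|$, and $N(z)=\{z\}$ gives $\beta_z=C(z,y)-\alpha$ for $z\in X_1$.
\end{proof}

In particular, taking the second vertex in $X_1$, we have
\begin{equation}\label{expand1}
	C(x,z)=1+\sum_{w\in N(x)}\big(C(w,z)-1\big) \quad (x\in X,\ z\in X_1).
\end{equation}

\begin{lem}\label{local}
The graph induced on $X_1$ is a disjoint union of cliques $K_1,\dots,K_n$ of size $a_1+1$.
Moreover, $c_2=2$ if $d\geq 2$.
\end{lem}

\begin{proof}
This is clear if $d=1$, so let $d\geq 2$.
Take $x\in X_2$ and $z\in N(x)$ in \eqref{expand1}.
The left hand side is $1$, so the sum vanishes.
Its terms are $-1$ for $w=z$, $0$ for $w$ adjacent to $z$, and $c_2-1$ for each of the remaining vertices $w$, say $\nu$ in number.
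Thus, $\nu(c_2-1)=1$, i.e., $\nu=1$ and $c_2=2$.
As $|N(x)|=c_2$, the two neighbors of $x$ in $X_1$ are nonadjacent.

It follows that if $z,w\in X_1$ are adjacent, then all their $a_1$ common neighbors lie in $X_0\cup X_1$.
But $z$ has only $a_1$ neighbors in $X_0\cup X_1$ other than $w$, so each of them is adjacent to $w$.
Hence being equal or adjacent is an equivalence relation on $X_1$, and its classes have size $a_1+1$.
\end{proof}

We can now write down the isomorphism.

\begin{thm}\label{main}
Every $P$-polynomial scheme $\mathfrak{X}$ which satisfies \eqref{hyp} is isomorphic to the Hamming scheme $H(d,q)$, where $q=a_1+2$.
\end{thm}

\begin{proof}
Substituting \eqref{expand1} for $C(z,y)=C(y,z)$ in \eqref{expand}, we obtain
\begin{equation}\label{bilinear}
	C(x,y)=|N(x)|+|N(y)|-\sum_{z\in N(x)}\sum_{w\in N(y)}\big(2-C(z,w)\big).
\end{equation}
By Lemma \ref{local}, the summand $2-C(z,w)$ is $2$ if $z=w$, is $1$ if $z,w$ are distinct vertices of one clique, and is $0$ otherwise.
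Thus, with $N_\ell(x)=N(x)\cap K_\ell$, the double sum equals $\sum_\ell\big(|N_\ell(x)\cap N_\ell(y)|+|N_\ell(x)||N_\ell(y)|\big)$, and hence
\begin{equation}\label{distance}
	C(x,y)=\sum_{\ell=1}^n\big(|N_\ell(x)\cup N_\ell(y)|-|N_\ell(x)||N_\ell(y)|\big).
\end{equation}
For $y=x$, this reads $0=\sum_\ell|N_\ell(x)|\big(1-|N_\ell(x)|\big)$.
No term is positive, so $|N_\ell(x)|\leq 1$ for all $x$ and $\ell$.
Since $K_\ell$ has exactly $q$ subsets of size at most one, we may view
\begin{equation*}
	\varphi(x)=\big(N_1(x),\dots,N_n(x)\big)
\end{equation*}
as a vertex of the Hamming graph $H(n,q)$.
The $\ell^{\mathrm{th}}$ term of \eqref{distance} is now $0$ if $N_\ell(x)=N_\ell(y)$, and $1$ otherwise.
That is, \emph{the Hamming distance between $\varphi(x)$ and $\varphi(y)$ is $c_{\partial(x,y)}$.}

In particular, $\varphi$ is injective and takes edges to edges.
Both $\Gamma$ and $H(n,q)$ have valency $k_1=n(q-1)$, so $\varphi$ maps the neighbors of each $x$ onto the neighbors of $\varphi(x)$.
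As $H(n,q)$ is connected, $\varphi$ is surjective, and is therefore an isomorphism of graphs.
It preserves distances, so $n=d$ and $\varphi$ is an isomorphism of schemes.
\end{proof}

\begin{rem}\label{roots}
The matrix $\big(2-C(z,w)\big)_{z,w\in X_1}$ is the Gram matrix of a basis of the sum of $n$ root lattices of type $\mathsf{A}_{q-1}$.
By \eqref{bilinear}, sending $x$ to the sum of the basis vectors indexed by $N(x)$ is a root representation of $\Gamma$, of the kind studied in \cite{Neumaier,T86} and \cite[Section 3.15]{BCN}.
Here \eqref{hyp} hands us the coordinates of every vertex, which is why no classification of lattices is needed.
The Doob graphs require no separate treatment either: their local graphs contain induced hexagons, contrary to Lemma \ref{local}.
\end{rem}

\appendix

\section{Comments on the Fisher type lower bounds}\label{sec: Fisher}

Fix integers $0\leq r_1<\dots<r_p\leq d$ and $p-1\leq e\leq d$, and put $S=X_{r_1}\cup\dots\cup X_{r_p}$.
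Let $\Hom_j(S)$ and $L_j(S)$ consist of the restrictions to $S$ of the functions in $\Hom_j(X)$ and $L_j(X)$; we extend these by zero outside $S$.
The Fisher type bounds of \cite{DS,BB} for relative $2e$-designs are the dimensions of $\sum_{j\leq e}\Hom_j(S)$ and $\sum_{j\leq e}L_j(S)$.
They were computed for $H(d,2)$ by Xiang \cite{Xiang}, and in \cite{BBST} under hypotheses on the Terwilliger algebra, which we now recall.

We work over $\mathbb{C}$, which does not affect the dimensions.
Let $E_i^*$ be the coordinate projection of $V=\mathbb{C}^X$ onto the functions supported on $X_i$.
The Terwilliger algebra $T$ \cite{T92} is generated by the $E_i$ and the $E_i^*$.
It is closed under taking adjoints, so we may fix a decomposition $V=\bigoplus W$ into irreducible $T$-modules.
For such a module, let $\rho(W)$ be the least $i$ with $E_i^*W\neq 0$, and let $\delta(W)+1$ be the number of these $i$.
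Call $W$ \emph{thin} if $\dim E_i^*W\leq 1$ for all $i$.
Using the $E_i$ instead defines $\rho^*(W)$, $\delta^*(W)$, and \emph{dual thin}.

If $\mathfrak{X}$ is $P$-polynomial, put $(B,F_i)=(A_1,E_i^*)$.
If $\mathfrak{X}$ is $Q$-polynomial, put $(B,F_i)=(A^*,E_i)$, where $A^*=\sum_i\theta_i^*E_i^*$ and the $\theta_i^*$ are the mutually distinct numbers given by $|X|E_1=\sum_i\theta_i^*A_i$.
In both cases, $B$ and the $F_i$ generate $T$, and $F_hBF_i=0$ for $|h-i|>1$.
So, if $F_iW\neq 0$ and $F_{i+1}BF_iW=0$, then $F_0W+\dots+F_iW$ is a nonzero submodule and must be $W$.
This gives a standard fact \cite[Lemmas 3.9, 3.12]{T92}:
\begin{itemize}
\item[($*$)] The indices $i$ with $F_iW\neq 0$ form an interval, and $F_{i+1}BF_iW\neq 0$ for each of them except the last.
\end{itemize}

\begin{thm}[{\cite[Theorem 2.3]{BBST}}]\label{FP}
Let $\mathfrak{X}$ be $P$-polynomial and $e\leq r_1$.
Assume that each irreducible $T$-module with $\rho(W)\leq e$ is thin and has $\rho(W)+\delta(W)\geq r_p$, and that the $p\times p$ matrix $M$ with entries $M_{ih}=\prod_{\ell=1}^{h-1}c_{r_i-e+p-\ell}$ is invertible.
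Then, $\sum_{j\leq e}\Hom_j(S)$ has dimension $k_{e-p+1}+\dots+k_e$.
\end{thm}

\begin{proof}
Let $R=\sum_{i<d}E_{i+1}^*A_1E_i^*$.
For $j\leq e$, the assumption and ($*$) show that $R^{r_p-j}$ is injective on each $E_j^*W$, and hence on $E_j^*V$.
(Nothing more about $T$-modules will be used.)
Thus, the spaces $U_j=R^{e-j}E_j^*V$ form a chain $U_0\subseteq\dots\subseteq U_e$ with $\dim U_j=k_j$, and the linear map
\begin{equation*}
	\Phi:\mathbb{C}^p\otimes U_e\rightarrow V, \qquad \xi\otimes v\mapsto\sum_{i=1}^p\xi_iR^{r_i-e}v
\end{equation*}
is injective, since the $p$ terms are supported on different shells.

Two vertices at distance $s$ are joined by $\gamma_s=c_1\cdots c_s$ geodesics, so that $R^{r-j}\hat{z}=\gamma_{r-j}E_r^*f_z$ for $z\in X_j$ and $r\geq j$.
Hence $\Hom_j(S)=\Phi(\xi^{(j)}\otimes U_j)$, where $\xi^{(j)}_i=1/\gamma_{r_i-j}$.
The vectors $\xi^{(e-p+1)},\dots,\xi^{(e)}$ are the columns of $M$ after its $i^{\mathrm{th}}$ row is divided by $\gamma_{r_i-e+p-1}$ for each $i$, so they form a basis of $\mathbb{C}^p$.
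Therefore, the sum $\sum_{j=e-p+1}^e\xi^{(j)}\otimes U_j$ is direct.
It contains $\mathbb{C}^p\otimes U_{e-p+1}$, and with it every $\xi^{(j)}\otimes U_j$ with $j\leq e-p$.
The result follows by applying $\Phi$.
\end{proof}

In the $Q$-polynomial case we have no new idea to offer: the proof below is that of \cite{BBST} with its two cases merged.

\begin{thm}[{\cite[Theorem 2.7]{BBST}}]\label{FQ}
Let $\mathfrak{X}$ be $Q$-polynomial.
Assume that each irreducible $T$-module with $\rho^*(W)\leq e$ is dual thin, has $\rho^*(W)+\delta^*(W)\geq e$, and has $E_{r_i}^*W\neq 0$ for at least $\min\{p,e-\rho^*(W)+1\}$ values of $i$.
Then, $\sum_{j\leq e}L_j(S)$ has dimension $m_{e-p+1}+\dots+m_e$.
\end{thm}

\begin{proof}
The space in question is the direct sum of the spaces
\begin{equation*}
	W'=(E_{r_1}^*+\dots+E_{r_p}^*)(E_0W+\dots+E_eW)\subseteq W.
\end{equation*}
It suffices to show that $\dim W'=\sum_{j=e-p+1}^e\dim E_jW$ for each $W$.
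Both sides vanish if $\rho^*=\rho^*(W)$ exceeds $e$.
Otherwise, let $v$ span $E_{\rho^*}W$.
By ($*$), the vectors $v,A^*v,\dots,A^{*h}v$ span $E_{\rho^*}W+\dots+E_{\rho^*+h}W$ for $0\leq h\leq\delta^*(W)$.
In particular, $E_r^*v$ spans $E_r^*W$ for every $r$, and $W'$ consists of the vectors $\sum_ig(\theta_{r_i}^*)E_{r_i}^*v$, where $g$ is a polynomial of degree at most $e-\rho^*$.
By Lagrange interpolation, $\dim W'$ is the smaller of $e-\rho^*+1$ and $|\{i\,|\,E_{r_i}^*W\neq 0\}|$.
By the assumptions, this equals $\min\{p,e-\rho^*+1\}=\sum_{j=e-p+1}^e\dim E_jW$.
\end{proof}

\end{document}
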